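# The Strong Converse Exponent of the Gaussian Multiple Access Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines the exponential rate at which the best probability of correct decoding vanishes outside the capacity region of the Gaussian multiple access channel (MAC). The result is a single-letter formula, valid for every number of users, all rates and all powers, with one or several antennas. It extends the point-to-point results of Arimoto, Dueck–Körner and Oohama. Although the encoders are independent, the formula involves correlated inputs, and this cannot be avoided. Achievability is proved with the stochastic decoder and the Jensen inequality argument of Yassaee, Aref and Gohari, run under a tilted distribution. The converse holds at every blocklength with no prefactor and does not use wringing. It removes the users one at a time by means of Borell's reverse hypercontractivity. As a by-product we get a finite blocklength converse whose constants do not depend on the number of users.

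## I. Introduction

A capacity theorem says which rates can be supported reliably. A strong converse adds that at any other rate the probability of correct decoding tends to zero. It is then natural to ask for the exact speed of this decay, called the *strong converse exponent*. For a discrete point-to-point channel, Arimoto [1] gave a bound on the exponent and Dueck and Körner [2] determined it. Oohama [3] solved the Gaussian case.

Here we study this question for the Gaussian MAC, whose capacity region is due to Wyner [4] and Cover [5]. The difficulty is that the codewords of different users become dependent once we condition on correct decoding. Dueck [6] and Ahlswede [7] developed *wringing* to weaken this dependence, and proved the strong converse for discrete channels. Fong and Tan [8] proved it for the Gaussian MAC, with a rate remainder of order $\sqrt{\log n/n}$. Kosut [9] reduced the remainder to order $1/\sqrt n$ for two users. Recently Tan obtained matching second-order converses at the corner points [10] and on the sum-rate face [11]. These works concern a fixed probability of error. To our knowledge, the exponent was not known even for two users with one antenna each.

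We find the exponent for any number of users and antennas. The dependence that wringing suppresses turns out to be part of the answer. Independent random codebooks contain an exponentially small fraction of correlated codeword tuples, and these tuples can account for most of the probability of correct decoding. We compute their contribution and show that no code does better. The achievability bound applies to any MAC. The converse is specific to Gaussian noise, and we do not settle the discrete memoryless case.

Our starting point is the technique of Yassaee, Aref and Gohari [12]. They draw the decoder's output with probability proportional to a weight, and apply the Jensen inequality to the normalizing sum. This bounds the probability of *correct* decoding directly, so it stays useful when that probability is exponentially small. Watanabe [13] made a similar use of the Poisson matching lemma [14] in source coding. Reverse hypercontractivity [15] was introduced as a tool for converses by Liu, van Handel and Verdú [16]. What is new in our converse is to apply it once per user, to a functional under which the codebooks separate.

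Section II fixes the notation. Section III states the main theorem, proves a one-shot achievability bound and a finite blocklength converse, and shows that they match. Section IV shows that correlated inputs are necessary, derives a bound that is uniform in the number of users, and treats channel matrices with total power constraints.

## II. Definitions

Let $[K]=\{1,\dots,K\}$. For $S\subseteq[K]$ we write $S^c=[K]\setminus S$, $x_S=(x_k)_{k\in S}$, $R(S)=\sum_{k\in S}R_k$ and $\mathsf M(S)=\prod_{k\in S}\mathsf M_k$.

**Definition 1.** Let $q(x,y)$, with $x=(x_1,\dots,x_K)$, be a positive density with input marginals $q_k$. Its *multi-information densities* and *multi-informations* are
$$\jmath_S(x,y)=\log\frac{q(x,y)}{q(x_{S^c},y)\prod_{k\in S}q_k(x_k)},\qquad J_q(S)=\mathbb E_q\,\jmath_S(X,Y).\tag{1}$$

Note that $\jmath_\emptyset=0$. Put $I_k(q)=I(X_k;Y,X_{[k-1]})$. By the chain rule,
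$$J_q(S)=\sum_{k\in S}I\big(X_k;Y,X_{S^c\cup[k-1]}\big)\ \ge\ \sum_{k\in S}I_k(q),\tag{2}$$
with equality when $S=\{j+1,\dots,K\}$.

**Definition 2.** An $(\mathsf M_1,\dots,\mathsf M_K)$-code for a MAC consists of a list $\mathcal C_k$ of $\mathsf M_k$ codewords for each user $k$, and a decoder, which may be stochastic. The messages are independent and uniform. We write $\mathsf P_{\rm c}$ for the probability that all of them are decoded correctly.

Logarithms are natural, $|A|$ is the determinant of $A$, and $\preceq$ is the positive semidefinite order. A *block* is a real $d\times n$ matrix, with $\langle x,y\rangle=\operatorname{tr}(x^{\mathsf T}y)$ and $\|x\|^2=\langle x,x\rangle$. A *standard Gaussian block* has i.i.d. $\mathcal N(0,1)$ entries.

## III. Gaussian multiple access channel

### A. The exponent

Consider $n$ independent uses of the channel
$$Y=X_1+\dots+X_K+Z,\qquad Z\sim\mathcal N(0,I),\tag{3}$$
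with inputs and output in $\mathbb R^d$. Fix positive definite matrices $P_1,\dots,P_K$. Every codeword $x$ of user $k$ must satisfy $xx^{\mathsf T}\preceq nP_k$. For $d=1$ this is the usual Gaussian MAC with powers $P_k$.

**Definition 3.** For $R\in[0,\infty)^K$, let $\mathsf P^*_n(R)$ be the supremum of $\mathsf P_{\rm c}$ over such codes with $\mathsf M_k\ge e^{nR_k}$ for all $k$.

Let $\mathcal Q$ be the set of centered, nondegenerate Gaussian densities of $(X_1,\dots,X_K,Y)$ with $\operatorname{Cov}X_k=P_k$ for all $k$. Let $p\in\mathcal Q$ be the density with independent inputs and output given by (3). Define
$$\Phi(q,R)=D(q\|p)+\max_{S\subseteq[K]}\big[R(S)-J_q(S)\big],\qquad G(R)=\min_{q\in\mathcal Q}\Phi(q,R).\tag{4}$$
The maximum includes $S=\emptyset$, so $\Phi(q,R)\ge D(q\|p)$. The minimum is attained, because $\Phi$ is continuous in the covariance matrix of $q$ and $D(\cdot\|p)$ has compact sublevel sets in $\mathcal Q$.

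**Theorem 1.** *For all $K$, $d$, $P_1,\dots,P_K$ and $R$, we have $\mathsf P_n^*(R)\le e^{-nG(R)}$ for every $n$, and*
$$\lim_{n\to\infty}-\frac1n\log\mathsf P_n^*(R)=G(R).\tag{5}$$

**Remark 1.** We have $G(R)=0$ exactly when $R(S)\le J_p(S)=\frac12\log|I+\sum_{k\in S}P_k|$ for all $S$, that is, on the capacity region. For $K=1$, (4) has the Dueck–Körner form. The quantities $J_q(S)$ also appear in the random coding error exponent of Liu and Hughes [17].

**Remark 2.** Let $K=2$ and $d=1$. Under $q$, let $\rho$ be the correlation coefficient of the inputs, and write $Y=b_1X_1+b_2X_2+\sqrt v\,Z$. Put $\sigma^2(a_1,a_2)=a_1^2P_1+a_2^2P_2+2\rho a_1a_2\sqrt{P_1P_2}$ and $\mathsf C(t)=\frac12\log(1+t)$. Then $G(R)$ is the minimum over $(\rho,b_1,b_2,v)$ of
$$\begin{aligned}
&\tfrac12\big[v-1-\log v+\sigma^2(b_1-1,b_2-1)\big]\\
&+\max\Big\{\tfrac12\log\tfrac1{1-\rho^2},\ \ R_1-\mathsf C\big(\tfrac{b_1^2P_1(1-\rho^2)}v\big),\ \ R_2-\mathsf C\big(\tfrac{b_2^2P_2(1-\rho^2)}v\big),\ \ R_1+R_2-\mathsf C\big(\tfrac{\sigma^2(b_1,b_2)}v\big)\Big\}.
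\end{aligned}$$

The next three subsections prove Theorem 1.

### B. One-shot achievability

Consider a single use of an arbitrary MAC with transition density $W(y|x)$. User $k$ must send an element of a nonempty measurable set $\mathcal A_k$. Let $\mathcal A=\prod_k\mathcal A_k$.

**Theorem 2.** *Let $q(x,y)$ be any positive density, and let $p(x,y)=W(y|x)\prod_kq_k(x_k)$. Some $(\mathsf M_1,\dots,\mathsf M_K)$-code satisfies*
$$\mathsf P_{\rm c}\ \ge\ \mathbb E_q\left[\frac{p(X,Y)}{q(X,Y)}\cdot\frac{\mathbf 1\{X\in\mathcal A\}}{\sum_{S\subseteq[K]}\mathsf M(S)e^{-\jmath_S(X,Y)}}\right].\tag{6}$$
*Consequently, for every real $\gamma$,*
$$\mathsf P_{\rm c}\ \ge\ 2^{-K}e^{-\gamma}\,\mathsf P_q\Big[X\in\mathcal A,\ \ \log\frac qp+\log\mathsf M(S)-\jmath_S\le\gamma\ \text{ for all }S\Big].\tag{7}$$

**Remark 3.** The density $q$ need not agree with the channel, and its inputs need not be independent. For two users, the decoder below has the form of the multiple description *encoder* of [12], with the channel output in the role of the source.

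*Proof.*

*Random codebook generation:* Draw all codewords $X_k(m_k)$ independently, with $X_k(m_k)\sim q_k$. For $m=(m_1,\dots,m_K)$ let $X(m)=(X_k(m_k))_{k\in[K]}$, and let $\underline1=(1,\dots,1)$.

*Encoding:* User $k$ sends $X_k(m_k)$ if it lies in $\mathcal A_k$, and a fixed element of $\mathcal A_k$ otherwise.

*Decoding:* Let $w(x,y)=q(x,y)/\prod_kq_k(x_k)$. Given $y$, the decoder outputs $\hat m$ with probability
$$\frac{w(X(\hat m),y)}{\sum_m w(X(m),y)}.$$

*Analysis:* Averaging over the codebook,
$$\mathbb E\,\mathsf P_{\rm c}\ \ge\ \int\mathbb E\left[\mathbf 1\{X(\underline1)\in\mathcal A\}\,W(y|X(\underline1))\frac{w(X(\underline1),y)}{\sum_mw(X(m),y)}\right]dy\tag{8}$$
$$\ge\ \iint p(x,y)\,\mathbf 1\{x\in\mathcal A\}\,\frac{w(x,y)}{\sum_m\mathbb E[w(X(m),y)\mid X(\underline1)=x]}\,dx\,dy\tag{9}$$
$$\ge\ \mathbb E_p\,\frac{\mathbf 1\{X\in\mathcal A\}}{\sum_S\mathsf M(S)e^{-\jmath_S(X,Y)}}.\tag{10}$$
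Here (8) uses the symmetry of the messages, and (9) is the Jensen inequality for $t\mapsto1/t$. Inequality (10) is derived below. Writing (10) as an expectation under $q$ shows that some codebook satisfies (6). On the event in (7), the integrand of (6) is at least $2^{-K}e^{-\gamma}$, which gives (7).

*Derivation of (10):* At most $\mathsf M(S)$ tuples $m$ have $\{k:m_k\ne1\}=S$. For such a tuple, the codewords indexed by $S$ are independent of $X(\underline1)$. Hence
$$\mathbb E[w(X(m),y)\mid X(\underline1)=x]=\frac{q(x_{S^c},y)}{\prod_{k\in S^c}q_k(x_k)}=w(x,y)\,e^{-\jmath_S(x,y)}.\qquad\blacksquare$$

*Achievability in Theorem 1.* Let $q$ attain the minimum in (4), and let $\eta>0$. Apply (7) to $n$ uses of the channel, with the product density $q^n$ and
$$\mathsf M_k=\lceil e^{nR_k}\rceil,\qquad\mathcal A_k=\{x:xx^{\mathsf T}\preceq nP_k\},\qquad\gamma=n(G(R)+\eta).$$
By the law of large numbers, the conditions involving $\gamma$ hold with probability tending to one.

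It remains to consider the event $X\in\mathcal A$. Under the single-letter density $q$, the tuple $(X_kX_k^{\mathsf T}-P_k)_{k\in[K]}$ is centered. Its covariance on $K$-tuples of symmetric matrices is nonsingular, since a nonconstant polynomial is not almost surely constant under a density. Its Gaussian limit therefore gives positive mass to the open set where all $K$ matrices are negative definite. By the central limit theorem, $\liminf_n\mathsf P_{q^n}[X\in\mathcal A]>0$.

So the probability in (7) stays bounded away from zero. Letting $\eta\downarrow0$ gives
$$\limsup_{n\to\infty}-\frac1n\log\mathsf P_n^*(R)\le G(R).\tag{11}$$

### C. Finite blocklength converse

Fix numbers $1=\lambda_0\ge\lambda_1\ge\dots\ge\lambda_K>0$. Given positive semidefinite matrices $A_1,\dots,A_K$, define for $0\le k\le K$
$$T_k=I+\sum_{j>k}A_j,\qquad\Gamma_k=\sum_{j=0}^{k-1}(\lambda_j-\lambda_{j+1})T_j^{-1}.\tag{12}$$
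In particular $T_K=I$ and $\Gamma_0=0$.

**Lemma 1.** *There are positive definite $A_1,\dots,A_K$ such that*
$$\lambda_kA_k+A_k\Gamma_kA_k=P_k,\qquad k\in[K].\tag{13}$$

*Proof.* For $z\ge0$, the function $f_k(z)=2/(\lambda_k+\sqrt{\lambda_k^2+4z})$ takes values in $(0,1/\lambda_k]$ and satisfies $\lambda_kf_k(z)+zf_k(z)^2=1$. Given $(A_k)$, compute $(\Gamma_k)$ from (12) and set
$$A_k'=P_k^{1/2}\,f_k\big(P_k^{1/2}\Gamma_kP_k^{1/2}\big)\,P_k^{1/2}.$$
Then $A_k'$ is positive definite and $\lambda_kA_k'+A_k'\Gamma_kA_k'=P_k$. The map $(A_k)\mapsto(A_k')$ is continuous and sends the compact convex set $\prod_k\{0\preceq A_k\preceq P_k/\lambda_k\}$ into itself. By Brouwer's theorem it has a fixed point. $\blacksquare$

Take any solution of (13), and put
$$r_k=\frac12\log\frac{|P_k|\,|T_{k-1}|}{|\lambda_kA_k|\,|T_k|},\qquad E=\frac12\log|T_0|+\frac12\sum_{k=1}^K\operatorname{tr}(\Gamma_kA_k)-\sum_{k=1}^K\lambda_kr_k.\tag{14}$$

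**Theorem 3.** *Every code of blocklength $n$ that meets the constraints $P_1,\dots,P_K$ satisfies*
$$\mathsf P_{\rm c}\le e^{nE}\prod_{k=1}^K\mathsf M_k^{-(1-\lambda_k)}.\tag{15}$$

The proof uses the following published inequality.

**Lemma 2** (Borell [15]). *Let $Z,Z'$ be independent standard Gaussian vectors of the same dimension, let $0<s<1$, and let $g$ be positive and measurable. Then, whenever the right side is defined,*
$$\frac1s\log\mathbb E\,g(Z)^s\ \le\ \mathbb E\log\mathbb E\big[g(\sqrt{1-s}\,Z'+\sqrt s\,Z)\,\big|\,Z'\big].\tag{16}$$

This is the case $t=0$, $\rho^2=1-s$ of the reverse hypercontractive inequality $\|U_\rho g\|_t\ge\|g\|_s$, which holds for $t\le s<1$ and $\rho^2\le(1-s)/(1-t)$. Here $U_\rho$ is the Ornstein–Uhlenbeck operator with correlation $\rho$, and $\|g\|_0=\exp\mathbb E\log g$.

**Remark 4.** The proof follows a geometric picture. Urysohn's inequality bounds the volume of a sum of sets by its mean width, and mean width is additive over the summands. We replace the support function by a logarithmic Laplace transform, as in the $L^p$ support functions of [18], and Lemma 2 takes the place of Urysohn's inequality. The link between Laplace transforms and reverse hypercontractivity is also used in [19].

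*Proof of Theorem 3.*

*Reduction to an integral:* For positive definite $T$, let $\phi_T(y)=\exp(-\frac12\langle y,T^{-1}y\rangle)$. Define functions of a block $y$ by
$$F_K=\phi_I,\qquad F_{k-1}(y)=\max_{x\in\mathcal C_k}F_k(y-x).$$
Then $(2\pi)^{-nd/2}F_0(y)$ is the largest likelihood of $y$ over all message tuples. So for every decoder,
$$\mathsf P_{\rm c}\prod_k\mathsf M_k\le(2\pi)^{-nd/2}\int F_0(y)\,dy.\tag{17}$$

*The functional:* For $\lambda>0$, a block $b$ and a matrix $\Gamma\succeq0$, let
$$\Lambda_F(\lambda,b)=\lambda\log\int F(y)^{1/\lambda}e^{\langle b,y\rangle/\lambda}dy,\qquad\Omega(F;\lambda,\Gamma)=\frac1n\,\mathbb E\,\Lambda_F(\lambda,B),$$
where the columns of $B$ are i.i.d. $\mathcal N(0,\Gamma)$. Each $F_k$ is a maximum of finitely many translates of $\phi_I$. Hence $\Lambda_{F_k}(\lambda,b)=\frac12\|b\|^2+O(1+\|b\|)$, and all the expectations below are finite. A Gaussian integral gives
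$$\Omega(\phi_T;\lambda,\Gamma)=\frac\lambda2\log|2\pi\lambda T|+\frac12\operatorname{tr}(\Gamma T).\tag{18}$$

*Analysis:* Let $\delta_k=\Omega(F_k;\lambda_k,\Gamma_k)-\Omega(\phi_{T_k};\lambda_k,\Gamma_k)$. For $k\in[K]$,
$$\delta_{k-1}\ \le\ \Omega(F_{k-1};\lambda_k,\Gamma_k)-\Omega(\phi_{T_{k-1}};\lambda_k,\Gamma_k)\tag{19}$$
$$\le\ \Omega(F_k;\lambda_k,\Gamma_k)-\Omega(\phi_{T_{k-1}};\lambda_k,\Gamma_k)+\frac{\lambda_k}n\log\mathsf M_k+\operatorname{tr}(\Gamma_kA_k)-\frac{\lambda_k}2\log\frac{|P_k|}{|\lambda_kA_k|}\tag{20}$$
$$=\ \delta_k+\frac{\lambda_k}n\log\mathsf M_k+\frac12\operatorname{tr}(\Gamma_kA_k)-\lambda_kr_k.\tag{21}$$
Inequality (19), which is the key step, lowers $\lambda_{k-1}$ to $\lambda_k$. Inequality (20) removes user $k$. Both are derived below. Equality (21) follows from (14), (18) and $T_{k-1}-T_k=A_k$.

We have $\delta_K=0$ and $\delta_0=\frac1n\log\int F_0-\frac12\log|2\pi T_0|$. Summing over $k$ and using (17),
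$$\frac1n\log\Big(\mathsf P_{\rm c}\prod_k\mathsf M_k\Big)\le\delta_0+\frac12\log|T_0|\le E+\frac1n\sum_k\lambda_k\log\mathsf M_k,$$
which is (15).

*Derivation of (19):* Write $F=F_{k-1}$, $T=T_{k-1}$, $\lambda=\lambda_{k-1}$ and $\lambda'=\lambda_k$. If $\lambda'=\lambda$, then $\Gamma_k=\Gamma_{k-1}$ and there is nothing to prove. So let $\lambda'<\lambda$.

Put $u=F/\phi_T$ and $\Delta=\Lambda_F-\Lambda_{\phi_T}$. Let $Z,Z'$ be independent standard Gaussian blocks. For any $\mu>0$, the function $\phi_T(y)^{1/\mu}e^{\langle b,y\rangle/\mu}$ is proportional to the density of $Tb+\sqrt\mu\,T^{1/2}Z$. Therefore
$$\Delta(\mu,b)=\mu\log\mathbb E\Big[u\big(Tb+\sqrt\mu\,T^{1/2}Z\big)^{1/\mu}\Big].\tag{22}$$
Apply Lemma 2 with $s=\lambda'/\lambda$ and $g(z)=u(Tb+\sqrt\lambda\,T^{1/2}z)^{1/\lambda'}$, and multiply by $\lambda'$. Using (22) on both sides,
$$\begin{aligned}
\Delta(\lambda,b)&\le\lambda'\,\mathbb E\log\mathbb E\Big[u\big(Tb+\sqrt{\lambda-\lambda'}\,T^{1/2}Z'+\sqrt{\lambda'}\,T^{1/2}Z\big)^{1/\lambda'}\,\Big|\,Z'\Big]\\
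&=\mathbb E\,\Delta\big(\lambda',\,b+\sqrt{\lambda-\lambda'}\,T^{-1/2}Z'\big).
\end{aligned}$$
Now average over $b$ with i.i.d. $\mathcal N(0,\Gamma_{k-1})$ columns, independent of $Z'$. The second argument on the right then has i.i.d. centered Gaussian columns with covariance $\Gamma_{k-1}+(\lambda-\lambda')T^{-1}=\Gamma_k$. This gives (19).

*Derivation of (20):* We drop the index $k$ from $\lambda,\Gamma,A,P,\mathcal C$ and $\mathsf M$. Since $F_{k-1}(y)^{1/\lambda}\le\sum_{x\in\mathcal C}F_k(y-x)^{1/\lambda}$,
$$\Lambda_{F_{k-1}}(\lambda,b)\le\Lambda_{F_k}(\lambda,b)+\lambda\log\sum_{x\in\mathcal C}e^{\langle b,x\rangle/\lambda}.\tag{23}$$
The last term involves only the codebook of user $k$. To bound its mean, let
$$N=\Gamma^{1/2}\big(I+\lambda^{-1}\Gamma^{1/2}A\Gamma^{1/2}\big)^{-1}\Gamma^{1/2}=\Gamma\big(I+\lambda^{-1}A\Gamma\big)^{-1}.$$
The first expression shows that $N\succeq0$. By (13), $P=(I+\lambda^{-1}A\Gamma)\,\lambda A$. Hence $NP=\lambda\Gamma A$ and $|I+\lambda^{-1}A\Gamma|=|P|/|\lambda A|$. Every codeword satisfies
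$$\langle x,Nx\rangle\le n\operatorname{tr}(NP)=n\lambda\operatorname{tr}(\Gamma A).$$
So a Gaussian integral gives
$$\begin{aligned}
\mathbb E\exp\frac{\langle B,x\rangle-\frac12\langle B,AB\rangle}{\lambda}&=|I+\lambda^{-1}A\Gamma|^{-n/2}\exp\frac{\langle x,Nx\rangle}{2\lambda^2}\\
&\le\Big(\frac{|\lambda A|}{|P|}\Big)^{n/2}\exp\frac{n\operatorname{tr}(\Gamma A)}{2\lambda}.
\end{aligned}$$
Since $\mathbb E\langle B,AB\rangle=n\operatorname{tr}(\Gamma A)$, the Jensen inequality for the logarithm yields
$$\begin{aligned}
\frac\lambda n\,\mathbb E\log\sum_{x\in\mathcal C}e^{\langle B,x\rangle/\lambda}&=\frac12\operatorname{tr}(\Gamma A)+\frac\lambda n\,\mathbb E\log\sum_{x\in\mathcal C}\exp\frac{\langle B,x\rangle-\frac12\langle B,AB\rangle}\lambda\\
&\le\frac\lambda n\log\mathsf M+\operatorname{tr}(\Gamma A)-\frac\lambda2\log\frac{|P|}{|\lambda A|}.
\end{aligned}$$
Together with (23), this proves (20). $\blacksquare$

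### D. Matching the two bounds

We first express the constant $E$ through a member of $\mathcal Q$.

**Lemma 3.** *For every solution of (13) there is $q^*\in\mathcal Q$ with $I_k(q^*)=r_k$ for all $k$, and*
$$D(q^*\|p)=\sum_k(1-\lambda_k)r_k-E.\tag{24}$$
*If $K\ge2$, then $\mathbb E_{q^*}[X_1X_2^{\mathsf T}]=A_1\Gamma_1A_2$.*

*Proof.* Let $V_k=\lambda_k(A_k^{-1}+T_k^{-1})^{-1}$. Since $T_{k-1}=A_k+T_k$,
$$V_k=\lambda_kA_kT_{k-1}^{-1}T_k=\lambda_k\big(A_k-A_kT_{k-1}^{-1}A_k\big)=\lambda_k\big(T_k-T_kT_{k-1}^{-1}T_k\big).\tag{25}$$
Take independent $Y=Y_0\sim\mathcal N(0,T_0)$ and $\xi_k\sim\mathcal N(0,V_k)$. Define successively
$$X_k=A_kT_{k-1}^{-1}Y_{k-1}+\xi_k,\qquad Y_k=Y_{k-1}-X_k=T_kT_{k-1}^{-1}Y_{k-1}-\xi_k.\tag{26}$$
Let $q^*$ be the law of $(X_1,\dots,X_K,Y)$. It is nondegenerate, being an invertible linear image of $(\xi_1,\dots,\xi_K,Y)$.

We claim that $\operatorname{Cov}Y_k=\lambda_kT_k+T_k\Gamma_kT_k$. This holds for $k=0$. If it holds for $k-1$, then by (12) we also have
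$$\operatorname{Cov}Y_{k-1}=\lambda_kT_{k-1}+T_{k-1}\Gamma_kT_{k-1}.$$
Substituting in (26) and using (25),
$$\operatorname{Cov}Y_k=\lambda_kT_k+T_k\Gamma_kT_k,\qquad\operatorname{Cov}X_k=\lambda_kA_k+A_k\Gamma_kA_k,\qquad\mathbb E[X_kY_k^{\mathsf T}]=A_k\Gamma_kT_k.$$
The first identity proves the claim. The second, with (13), shows that $q^*\in\mathcal Q$. The third gives $\mathbb E[X_1X_2^{\mathsf T}]=\mathbb E[X_1Y_1^{\mathsf T}]T_1^{-1}A_2=A_1\Gamma_1A_2$. Also $I_k(q^*)=\frac12\log(|P_k|/|V_k|)=r_k$ by (25).

Finally, $Y_K=Y-\sum_kX_k$ has covariance $\lambda_KI+\Gamma_K$. With $h$ denoting differential entropy,
$$\begin{aligned}
D(q^*\|p)&=\sum_kI_k(q^*)-h(Y)+\frac d2\log2\pi+\frac12\mathbb E\|Y_K\|^2\\
&=\sum_kr_k-\frac12\log|T_0|-\frac12\big[d(1-\lambda_K)-\operatorname{tr}\Gamma_K\big].
\end{aligned}$$
Summation by parts and (12) give
$$\sum_k\operatorname{tr}(\Gamma_kA_k)=\sum_k\operatorname{tr}\big[(\Gamma_k-\Gamma_{k-1})T_{k-1}\big]-\operatorname{tr}\Gamma_K=d(1-\lambda_K)-\operatorname{tr}\Gamma_K.$$
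Comparing with (14) proves (24). $\blacksquare$

*Converse in Theorem 1.* For a probability vector $\theta$ on the subsets of $[K]$, let
$$L(q,\theta)=D(q\|p)+\sum_S\theta_S\big[R(S)-J_q(S)\big].\tag{27}$$
Identify $q\in\mathcal Q$ with its covariance matrix, so that $\mathcal Q$ is convex. We have
$$D(q\|p)-J_q(S)=-h(X_{S^c},Y)-\sum_{k\in S}h(X_k)-\mathbb E_q\log p.$$
On $\mathcal Q$ the first term is convex, because $\log\det$ is concave. The second is constant and the third is affine. Thus $L$ is continuous, convex in $q$ and linear in $\theta$, and $\theta$ ranges over a compact simplex. Under these conditions the minimax theorem [20] gives
$$G(R)=\min_q\max_\theta L(q,\theta)=\max_\theta\inf_qL(q,\theta).$$

Let $0<\eta<1$. Multiply a maximizing $\theta$ by $1-\eta$ and add mass $\eta$ at $S=\emptyset$. Since $D(q\|p)\ge0$, the new $\theta$ satisfies $L(q,\theta)\ge(1-\eta)G(R)$ for all $q$. Put
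$$\lambda_k=1-\sum_{S\ni k}\theta_S\in[\eta,1],$$
and relabel the users so that $\lambda_1\ge\dots\ge\lambda_K$. With $q^*$ from Lemma 3, (2) and (24) give
$$(1-\eta)G(R)\le L(q^*,\theta)\le D(q^*\|p)+\sum_k(1-\lambda_k)(R_k-r_k)=\sum_k(1-\lambda_k)R_k-E.$$
By Theorem 3, $\mathsf P_n^*(R)\le e^{-n(1-\eta)G(R)}$. Letting $\eta\downarrow0$ and combining with (11) completes the proof of Theorem 1. $\blacksquare$

## IV. Consequences and extensions

### A. Correlated inputs are necessary

If the inputs are independent under $q$, then $\Phi(q,R)$ reduces to
$$D(q_{Y|X}\|W\,|\,q_X)+\max_S\big[R(S)-I(X_S;Y|X_{S^c})\big].$$
This is the direct analogue of the Dueck–Körner expression. Minimizing it over such $q\in\mathcal Q$ does not in general give the exponent.

**Corollary 1.** *Let $K\ge2$ and $\lambda_1<1$, and let $R=(r_1,\dots,r_K)$ be given by (14). Then restricting the minimum in (4) to independent inputs gives a value strictly larger than $G(R)$.*

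*Proof.* For $q\in\mathcal Q$, let $I(q)=(I_k(q))_k$. By (2), $\Phi(q,I(q))=D(q\|p)$. Theorems 1 and 3 at the rates $I(q)$ therefore give
$$D(q\|p)\ge G(I(q))\ge\sum_k(1-\lambda_k)I_k(q)-E.\tag{28}$$
Let $\theta$ put mass $\lambda_j-\lambda_{j+1}$ on $\{j+1,\dots,K\}$ for $0\le j\le K$, where $\lambda_{K+1}=0$. By the equality case of (2),
$$L(q,\theta)=D(q\|p)+\sum_k(1-\lambda_k)\big(r_k-I_k(q)\big).$$
By (24) and (28), $q^*$ minimizes this function. The function is strictly convex, because $\theta_\emptyset=\lambda_K>0$ and $D(\cdot\|p)$ is strictly convex in the covariance matrix. So for $q\ne q^*$,
$$\Phi(q,R)\ge L(q,\theta)>L(q^*,\theta)=\Phi(q^*,R).$$
The inputs are dependent under $q^*$, since $\Gamma_1=(1-\lambda_1)T_0^{-1}$ makes $A_1\Gamma_1A_2$ nonzero. The densities with independent inputs form a closed subset of $\mathcal Q$, so the restricted minimum is attained, at some $q\ne q^*$. $\blacksquare$

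### B. A converse that is uniform in the number of users

**Corollary 2.** *Let $d=1$. Consider any code of blocklength $n$ with error probability $\epsilon<1$, and let $\ell=\log\frac1{1-\epsilon}$. For every nonempty $S\subseteq[K]$, with $P=\sum_{k\in S}P_k$,*
$$\log\mathsf M(S)\le\frac n2\log(1+P)+\sqrt{\frac{2nP\ell}{1+P}}+\ell.\tag{29}$$

**Remark 5.** The remainder is at most $\sqrt{2n\ell}+\ell$, which has the form of the single-user Gaussian bound in [16]. The number of users and their powers may depend on $n$ in any way.

*Proof.* Fix the messages of the users outside $S$ at their most favorable values, and subtract their codewords. This leaves a code for the users in $S$ with error probability at most $\epsilon$. So we may assume $S=[K]$.

Take $\lambda_k=\lambda\in(0,1)$ for all $k\ge1$. Then $\Gamma_k=(1-\lambda)/T_0$. Put $z_k=\Gamma_kA_k/\lambda$, so that $P_k=\lambda A_k(1+z_k)$. From (14),
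$$\begin{aligned}
2E&=(1-\lambda)\log T_0+\lambda\sum_k\big[z_k-\log(1+z_k)\big]\\
&\le(1-\lambda)\Big[\log T_0+\sum_k\frac{A_k}{T_0}\log(1+z_k)\Big]\\
&\le(1-\lambda)\log(1+P/\lambda).
\end{aligned}$$
The first inequality uses $z\le(1+z)\log(1+z)$. The second is concavity of the logarithm, with weights $A_k/T_0$ on the points $1+z_k$ and weight $1/T_0$ on the point $1$.

Write $\lambda=1/(1+t)$ with $t>0$. Theorem 3 gives
$$\log\mathsf M(S)\le\frac n2\log\big(1+(1+t)P\big)+\Big(1+\frac1t\Big)\ell\le\frac n2\log(1+P)+\frac{ntP}{2(1+P)}+\frac\ell t+\ell.$$
Taking the infimum over $t$ gives (29). $\blacksquare$

### C. Channel matrices and total power constraints

Now consider $Y=\sum_kH_kX_k+Z$, where the $H_k$ are arbitrary real matrices with $d$ rows. Every codeword of user $k$ must satisfy $\|x\|^2\le n\beta_k$. Let
$$\mathcal P_k=\{H_k\Sigma H_k^{\mathsf T}:\Sigma\succeq0,\ \operatorname{tr}\Sigma\le\beta_k\},\qquad\mathcal P=\prod_k\mathcal P_k.$$

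Write $G(R;P)$ for (4) with $P=(P_1,\dots,P_K)$, and write $P+\varepsilon I$ for $(P_k+\varepsilon I)_k$. By Theorem 1, $G(R;P)$ is nonincreasing in each $P_k$. Taking $q=p$ shows that it is at most $R([K])$. So
$$\bar G(R;P)=\lim_{\varepsilon\downarrow0}G(R;P+\varepsilon I)$$
exists for every positive semidefinite tuple $P$. The achievability argument below also shows that $\bar G=G$ on positive definite tuples.

**Theorem 4.** *The strong converse exponent of this channel is $G^*(R)=\inf_{P\in\mathcal P}\bar G(R;P)$. Moreover, every code of blocklength $n$ with $\mathsf M_k\ge e^{nR_k}$ for all $k$ has $\mathsf P_{\rm c}\le e^{-nG^*(R)}$.*

*Proof.*

*Converse:* Fix $\eta>0$. For each $P\in\mathcal P$ choose $\varepsilon>0$ with $G(R;P+\varepsilon I)\ge G^*(R)-\eta$. The open sets $\prod_k\{P_k':P_k'\prec P_k+\varepsilon I\}$ cover the compact set $\mathcal P$. Take a finite subcover, with $\nu$ members.

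Given a code, regard $u=H_kx$ as the codeword of user $k$ for the channel (3). Then $uu^{\mathsf T}/n\in\mathcal P_k$, so the empirical covariances of each message tuple lie in some member of the subcover. For a fixed member, replace by zero every codeword that violates its constraint, and keep the decoder. Theorem 1 applies to the new code. Hence the tuples in this member contribute at most $e^{-n(G^*(R)-\eta)}$ to $\mathsf P_{\rm c}$, and
$$\mathsf P_{\rm c}\le\nu\,e^{-n(G^*(R)-\eta)}.$$
The number $\nu$ does not depend on $n$. Apply this bound to $m$ consecutive independent uses of the code and take $m$-th roots. Letting $m\to\infty$ and then $\eta\downarrow0$ gives $\mathsf P_{\rm c}\le e^{-nG^*(R)}$.

*Achievability:* Let $P_k=H_k\Sigma_kH_k^{\mathsf T}\in\mathcal P_k$ and $\varepsilon>0$. Take a code for (3) with constraints $P+\varepsilon I$ and success probability $\mathsf P_{\rm c}$. Keep its decoder, and replace each codeword $u$ of user $k$ by
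$$u'=P_k^{1/2}(P_k+\varepsilon I)^{-1/2}u.$$
Then $u'u'^{\mathsf T}\preceq nP_k$, and
$$\|u-u'\|^2\le n\operatorname{tr}\Big[\big((P_k+\varepsilon I)^{1/2}-P_k^{1/2}\big)^2\Big]\le nd\varepsilon.$$
With $^+$ denoting the pseudoinverse, the input $x=\Sigma_k^{1/2}(H_k\Sigma_k^{1/2})^+u'$ satisfies $H_kx=u'$ and $xx^{\mathsf T}\preceq n\Sigma_k$. So it meets the power constraint.

For each message tuple, the mean of the output moves by a block $v$ with $\|v\|^2\le nK^2d\varepsilon$. Under the new output law, the likelihood ratio of the old law has $L^{1+1/t}$ norm $e^{\|v\|^2/(2t)}$. Apply Hölder's inequality with $t=\sqrt\varepsilon$, and then the Jensen inequality over the messages. The new success probability $\mathsf P_{\rm c}'$ satisfies
$$\mathsf P_{\rm c}\le(\mathsf P_{\rm c}')^{1/(1+\sqrt\varepsilon)}\,e^{nK^2d\sqrt\varepsilon/2}.$$
By Theorem 1, there are thus codes whose exponent is at most
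$$(1+\sqrt\varepsilon)\big[G(R;P+\varepsilon I)+K^2d\sqrt\varepsilon/2\big].$$
Letting $\varepsilon\downarrow0$ and taking the infimum over $P\in\mathcal P$ finishes the proof. $\blacksquare$
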